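# Eliminating swallowtails and cusps in odd codimension: the strong Chess conjecture revisited

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Sadykov's paper *The Chess conjecture* states that a Morin map $P^p\to Q^q$ of orientable manifolds, with $p-q$ odd, is homotopic to a cusp map. We show that this is false for every odd value of $p-q$. We determine the dimensions in which it is true, except when $q\in\{6,7\}$ and $p-q\equiv1\pmod 4$. Without orientability we determine them completely. We also prove that cusps can always be eliminated when $p\ge 3q-3$. For example, every closed orientable $(4k+1)$-manifold with $k\ge2$ has a fold map to $\mathbb R^4$.

## 1. Introduction

Throughout, $P^p$ is a closed connected smooth manifold, $Q^q$ is a connected smooth manifold without boundary, and
$$d=p-q=2m-1>0.$$
A map $P\to Q$ is *Morin* if near each singular point it has the form
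$$(t_1,\dots,t_{q-1},k,y_1,\dots,y_d)\mapsto\Big(t_1,\dots,t_{q-1},\ k^{r+1}+\sum_{j<r}t_jk^j+\sum\pm y_i^2\Big).$$
Points with $r=1,2,3$ are folds, cusps and swallowtails. A *fold map* has only $r=1$, and a *cusp map* has only $r\le2$.

### Previous results

Chess [Ch] conjectured that, for $d$ odd, the singularities with $r\ge4$ of a Morin map can be removed by a homotopy. Sadykov [S1, Theorem 1.1] stated that for orientable $P$ and $Q$ the swallowtails can be removed too. He pointed to [SS2, Remark 4.6] for the need for orientability. His theorem has since been quoted as established, for instance in [A3] and [KT]. Ando [A3, Theorem 0.2] gave a separate proof that the singularities with $r\geq 4$ can be removed, without orientability. That result is not affected by this paper.

For $q=3$ and orientable manifolds, swallowtails can be removed [A1]. For even $p\ge6$, so can cusps ([Sae]; see [S2, Theorem 1.1]). On the other hand, $\mathbb{CP}^2$ has no fold map to $\mathbb R^3$ [Sae]. Ando [A2] characterized the homotopy classes that contain a fold map with trivial cokernel bundle. Fold maps of even-dimensional manifolds to $\mathbb R^4$ are studied in [SSS], which also surveys further results for the target $\mathbb R^3$.

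### New results

Let $\mathsf M(p,q)$ be the statement that every Morin map $P^p\to Q^q$ is homotopic to a cusp map. Let $\mathsf M^+(p,q)$ be the same statement for orientable $P$ and $Q$. Thus [S1] asserts $\mathsf M^+(p,q)$ whenever $p-q$ is odd.

**Theorem A.** *Let $d=p-q$ be odd and positive.*

1. *$\mathsf M(p,q)$ holds if and only if $q\le3$.*
2. *If $d\equiv3\pmod4$, then $\mathsf M^+(p,q)$ holds if and only if $q\le3$.*
3. *If $d\equiv1\pmod4$, then $\mathsf M^+(p,q)$ holds for $q\le5$ and fails for $q\ge8$.*

*In all the affirmative cases other than $(p,q)=(6,5)$, every continuous map is homotopic to a cusp map.*

The simplest orientable counterexample is the homotopy class of
$$\mathbb{CP}^2\times S^2\times S^1\longrightarrow S^2=\mathbb{CP}^1\subset\mathbb{CP}^2 .$$
For every odd $d$ we also obtain a closed orientable $p$-manifold that has a Morin map, but no cusp map, to $\mathbb R^{p-d}$. So Ando's theorem is optimal in every odd codimension, even for orientable manifolds. I do not settle $\mathsf M^+(p,q)$ for $q=6,7$ and $d\equiv1\pmod 4$.

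**Theorem B.** *If $p-q$ is odd and $p\ge3q-3$, every cusp map $P\to Q$ is homotopic to a fold map. Consequently every continuous map $P\to Q$ is homotopic to a fold map in each of these cases:*

- *$q=3$ and $p\ge6$ is even, with no orientability assumption;*
- *$q=4$, $p=4k+1\ge9$, and $P,Q$ are orientable;*
- *$q=5$, $p=4k+2\ge14$, and $P,Q$ are orientable.*

In these cases both the hypothesis and the conclusion of [S1] are improved. Finally, the application given in [S1, Corollary 1.2] remains true, and we prove it directly.

**Theorem C.** *Suppose $\chi(P)$ is odd, $Q$ is almost parallelizable, and $q$ is odd. If there is a Morin map $P\to Q$, then $q\in\{1,3,7\}$.*

For cusp maps this is due to Saeki and Sakuma [SS1]. The error in [S1] is identified in Remark 4.2.

## 2. Quadratic forms and the h-principle

Cohomology has $\mathbb Z_2$ coefficients unless stated otherwise. Bundles carry metrics, and $\varepsilon$ is the trivial line bundle.

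Let $K$ be a bundle of rank $2m$ and $L$ a line bundle over a compact space $X$. Put $l=w_1(L)$. A *Morin form* is a continuous field of quadratic maps $h\colon K\to L$ whose radical has dimension at most one everywhere. The radicals form a line bundle $R$ over the closed set $C$ where $h$ is degenerate. We call $h$ a *cusp form* if $R$ is trivial, and a *fold form* if $C$ is empty. For example, $E\otimes(\varepsilon\oplus L)$ carries the *split* fold form $(u,v)\mapsto\langle u,v\rangle$.

Let $X_0$ be the open set where $h$ is nondegenerate of signature zero. Outside $X_0$ the signature is nonzero, since it is odd on $C$. Requiring it to be positive orients $L$. This orientation is continuous on $X\setminus X_0$, because near a point of $C$ the signature changes by at most one. Hence
$$L\text{ is trivial on a neighbourhood of }X\setminus X_0. \tag{1}$$
This observation goes back to Chess; see also [KT].

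Let $f\colon P\to Q$ be a map and put $\xi=TP-f^*TQ$. Let $\phi\colon TP\to f^*TQ$ be a homomorphism of rank at least $q-1$ everywhere. Over its singular set $\Sigma$ we have the kernel $K$, of rank $2m$, and the cokernel $L$, of rank one. They satisfy $\xi|_\Sigma=K-L$.

Call such a $\phi$ *generic* if it is smooth and transverse to the stratum of rank $q-1$. Then $\Sigma$ is a closed $(q-1)$-manifold with normal bundle $K\otimes L$. Matrices of rank at most $q-2$ have codimension $2d+4$, so a generic $\phi$ exists whenever $p<2d+4$.

The differential of a Morin map is generic, and its Hessian is a Morin form. For a cusp map the third intrinsic derivative is an isomorphism $R^{\otimes3}\to L$ over $C$. By (1), its Hessian is therefore a cusp form. The converse is the reduction used in [S1].

**Lemma 2.1.** *Let $q\ge2$, and let $\phi$ be continuous of rank at least $q-1$, not necessarily generic. If $(K,L)$ carries a Morin, cusp or fold form, then $f$ is homotopic to a Morin, cusp or fold map, respectively.*

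*Proof.* Let $\Omega^I\subset J^\infty(P,Q)$ be the open set of jets whose Boardman symbol is at most $I$ in the lexicographic order. Ando's h-principle [A3, Theorem 0.1], which builds on work of Eliashberg, says the following. If $p\ge q\ge2$ and $\Omega^I$ contains the fold jets, then every continuous section of $\Omega^I\to P$ is homotopic in $\Omega^I$ to the jet extension of a smooth map transverse to the Boardman strata. It therefore suffices to find a section covering $f$ for $I=(2m,1)$, $(2m,1,0)$ or $(2m,0)$, respectively.

Using exponential maps, write jets as $\phi+\phi_2+\phi_3+\cdots$ with $\phi_j\in\operatorname{Hom}(S^jTP,f^*TQ)$. Choose $\phi_2$ to induce the given form over $\Sigma$, and extend it over $P$. This settles the Morin and fold cases.

In the cusp case we also need the third intrinsic derivative $R^{\otimes3}\to L$ to be nonzero on $C$. It is the corresponding component of $\phi_3$ plus a term depending continuously on $\phi$ and $\phi_2$. Both $R$ and $L|_C$ are trivial, so a suitable $\phi_3$ exists. ∎

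**Lemma 2.2.** *Let $\Gamma$ be a closed submanifold of a closed manifold $X$. Let $h'$ be a fold form on $(K',L)$ over $X$ that is constant in some trivializations of $K'$ and $L$ near $\Gamma$. If $K\cong K'$ over $X\setminus\Gamma$, then $(K,L)$ carries a cusp form.*

*Proof.* Use $h'$ outside a tube around $\Gamma$. Inside the tube, diagonalize this constant form. Moving radially inwards, change its negative diagonal entries to positive ones, one at a time. All radicals that occur are constant coordinate lines. We reach a positive definite form on the boundary of a smaller tube, and it extends over that tube by convexity. ∎

We need two identities for generic $\phi$. Let $i\colon\Sigma\to P$ be the inclusion. The first is the standard Porteous-type formula
$$i_!(l^j)=w_{2m+j}(\xi). \tag{2}$$
To see it, let $\gamma$ be the tautological line over the projectivization of $f^*TQ$. The composite $TP\to f^*TQ\to\gamma$ vanishes transversally on a copy of $\Sigma$, where $\gamma=L$. Pushing $w_1(\gamma)^jw_p(TP\otimes\gamma)$ down to $P$ gives (2).

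For the second, put $\kappa=K\otimes L-K$, so that $T\Sigma+\kappa=f^*TQ-L$ on $\Sigma$. The total Wu class, defined by $Sq\,v=w$, is multiplicative. Hence, through degree four,
$$v(\Sigma)\,v(\kappa)=f^*v(Q)\,(1+l+l^3). \tag{3}$$
Recall that $v_j(Q)$ vanishes on compact subsets of $Q$ when $2j>q$. For noncompact $Q$, this follows by doubling a compact codimension-zero submanifold.

When $m$ is odd and $w_1(K)=l$, we use the following notation. Here $\lambda$ is a line bundle and $x=w_1(\lambda)$:
$$\omega=w_2(K)+\tbinom m2l^2,\qquad K_\lambda=(\lambda\oplus\varepsilon^{m-1})\otimes(\varepsilon\oplus L).$$
Since $w(K_\lambda)=(1+x)(1+x+l)(1+l)^{m-1}$, we have
$$w_1(K-K_\lambda)=0,\qquad w_2(K-K_\lambda)=\omega+x^2+xl. \tag{4}$$

## 3. Two obstructions to cusp maps

**Lemma 3.1.** *Suppose $(K,L)$ carries a cusp form over a closed manifold $X$.*

*(a) We have $l\,(w_1(K)+ml)=0$.*

*(b) If $m$ is odd and $w_1(K)=l$, then $l\,(\omega+x^2+xl)=0$ for some $x\in H^1(X)$.*

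*Proof.* Let $\pi\colon\widetilde X\to X$ be the unit sphere bundle of $L$. Write $\tau$ for the cohomology transfer and $\pi_*$ for the direct image of bundles, so that $\pi_*\varepsilon=\varepsilon\oplus L$. We use three facts.

(i) *If $a\in H^*(X)$ agrees on $X_0$ with $\tau(y)$ for some $y\in H^*(\widetilde X)$, then $la=0$.* By (1), the classes $l$ and $a-\tau(y)$ vanish respectively on two open sets that cover $X$. So their product is zero. Also $l\,\tau(y)=\tau(\pi^*l\cdot y)=0$.

(ii) *For a virtual bundle $V$ of rank zero on a double cover, $w_1(\pi_*V)=\tau w_1(V)$. If $w_1(V)=0$, then also $w_2(\pi_*V)=\tau w_2(V)$.* It suffices to check these after pulling back to a circle and to a closed surface, respectively. There $V$ is a sum of classes supported in small discs, for which the formulas are immediate.

(iii) On $\widetilde X$ the form is real-valued. Over $\pi^{-1}X_0$ its negative eigenspaces form a bundle $E$ of rank $m$, and $K|_{X_0}=\pi_*E$. *The bundle $E\oplus\varepsilon^m$ extends to a bundle $\mathcal E$ over $\widetilde X$.* Where the form is nondegenerate of index $j$, take its negative eigenbundle plus $\varepsilon^{2m-j}$. Near the degenerate set, the negative eigenbundle changes only by the eigenline of the eigenvalue nearest zero. This line extends $\pi^*R$, so it is trivial. A trivialization of it glues the pieces together.

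For (a), apply (ii) over $X_0$ to $\mathcal E-\varepsilon^{2m}$. It shows that $w_1(K)+ml$ agrees there with $\tau w_1(\mathcal E)$. Now use (i).

For (b), fix an isomorphism $\det K\cong L$. A point of $\pi^{-1}X_0$ then determines an orientation of $K$ and an eigenspace splitting $K=E_-\oplus E_+$. Choose unit vectors $e_\pm\in\det E_\pm$ with $e_-\wedge e_+>0$, and consider the line
$$\mathbb R(e_-+e_+)\subset\Lambda^mK .$$
The deck transformation reverses the orientation of $K$ and exchanges $E_-$ with $E_+$. Since $m$ is odd, it leaves this line unchanged. We obtain a line bundle $\lambda$ on $X_0$ with $\pi^*\lambda\cong\det E$. By (1), $\pi$ has a section near $X\setminus X_0$. Pulling back $\det\mathcal E$ by this section extends $\lambda$ over $X$.

Put $V=\mathcal E-\pi^*\lambda-\varepsilon^{2m-1}$. It is orientable over $\pi^{-1}X_0$, and $\pi_*V=K-K_\lambda$ over $X_0$. By (ii) and (4), the class $\omega+x^2+xl$ agrees with $\tau w_2(V)$ on $X_0$. Use (i) again. ∎

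**Proposition 3.2.** *Suppose $f$ is homotopic to a cusp map, and write $w_j=w_j(\xi)$.*

*(a) We have $w_1w_{2m+1}+(m+1)w_{2m+2}=0$.*

*(b) If $m$ is odd and $w_1=0$, there is $z\in H^{2m+1}(P)$ such that*
$$w_2^2\,w_{2m+1}+\tbinom m2w_{2m+5}=Sq^1(Sq^2+w_2)Sq^1z. \tag{5}$$

*Proof.* We may assume that $f$ is a cusp map, and we apply Lemma 3.1 to its Hessian. Since $w_1(K)=i^*w_1+l$, part (a) follows from Lemma 3.1(a) and (2).

In case (b), the normal bundle $K\otimes L$ has first Stiefel–Whitney class $l$ and second class $w_2(K)=i^*w_2$. The formula $Sq(i_!a)=i_!(w(K\otimes L)\,Sq\,a)$ therefore gives
$$Sq^1i_!a=i_!(Sq^1a+la),\qquad (Sq^2+w_2)\,i_!a=i_!(Sq^2a+l\,Sq^1a).$$
Take $x$ from Lemma 3.1(b) and put $z=i_!x$. Applying the three operations in turn gives
$$i_!(x^2+xl),\qquad i_!(x^4+xl^3),\qquad i_!\big(l(x^2+xl)^2\big).$$
Since $l(\omega+x^2+xl)^2=0$, the last class equals $i_!(l\omega^2)$. By (2), this is the left side of (5). ∎

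## 4. The counterexamples

### The first family: $q\ge4$

Let $F=\mathbb{CP}^m$ if $m$ is even, and $F=\mathbb{RP}^{2m}$ if $m$ is odd. With $T^n$ denoting the $n$-torus, put
$$P=F\times S^2\times T^{q-3},\qquad Q=\mathbb{CP}^2\times T^{q-4}.$$
Let $f$ be the projection to $S^2=\mathbb{CP}^1\subset Q$.

Both $TP$ and $f^*TQ$ are pulled back from $F\times S^2$, which has dimension $d+3<2d+4$. Choose a generic homomorphism between the corresponding bundles over $F\times S^2$. Its singular set is a surface. Quadratic forms with radical of dimension at least two have codimension three, so a general form over this surface is a Morin form. Pull everything back to $P$. By Lemma 2.1, $f$ is homotopic to a Morin map.

We have $w(\xi)=w(F)(1+a)$, where $a$ generates $H^2(S^2)$. The class in Proposition 3.2(a) is therefore
$$a\,\big(w_1(F)w_{2m-1}(F)+(m+1)w_{2m}(F)\big).$$
For even $m$, its value on $F\times S^2$ is $(m+1)^2\equiv1$. For odd $m$, its value is $(2m+1)\binom{2m+1}2\equiv1$. So $f$ is not homotopic to a cusp map.

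When $m$ is even, that is, when $d\equiv 3\pmod 4$, both manifolds are orientable. This proves the negative parts of Theorem A(1) and A(2).

### The second family: $m$ odd and $q\ge8$

**A 7-manifold with a Morin form.** Let $M$ be the Möbius band. Let $\Delta$ be the disc bundle associated with the circle bundle $\mathbb{RP}^5\to\mathbb{CP}^2$. It is an orientable 6-manifold with boundary $\mathbb{RP}^5$. Put
$$B=\partial(\Delta\times M)=(\mathbb{RP}^5\times M)\cup(\Delta\times\partial M).$$
Let $L_B$ be the pullback of the nontrivial line bundle $L_0$ under $B\to M\to S^1$. Its class $l$ satisfies $l=w_1(B)$ and $l^2=0$. Trivialize $L_0$ over a collar of $\partial M$.

Let $\gamma$ be the tautological line over $\mathbb{RP}^5$. The tautological complex line over $\mathbb{CP}^2$ pulls back to $\gamma\otimes\mathbb C=\gamma\oplus\gamma$. So we can define a plane bundle $K_B$ over $B$ by gluing:

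- over $\mathbb{RP}^5\times M$, take $\gamma\oplus(\gamma\otimes L_B)$;
- over $\Delta\times\partial M$, take the pullback of the tautological complex line.

The two pieces have connected intersection, so $w_1(K_B)=l$ by Mayer–Vietoris.

On the first piece take the split form $uv$, and on the second take the squared norm. Interpolate linearly between $uv$ and $u^2+v^2$ in the collar. The resulting form $h_B\colon K_B\to L_B$ is nowhere zero. Since $K_B$ has rank two, it is a Morin form.

Put $e=w_2(K_B)$. The class $l$ is dual to $\mathbb{RP}^5\times S^1$, where $S^1$ is the core of $M$. There $e=\alpha(\alpha+l)$ with $\alpha=w_1(\gamma)$, and $\alpha^3(\alpha+l)^3=\alpha^5l\neq0$. Hence
$$le^3[B]=1. \tag{6}$$

**The Morin map.** Let $F=\mathbb{CP}^{m-1}$, which has odd Euler characteristic. Using unit sphere bundles over $B$, put
$$P=S(K_B\oplus\varepsilon)\times F\times T^{q-8},\qquad Q=S(L_B\oplus\varepsilon)\times T^{q-8}.$$
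Both manifolds are closed and orientable, and $p-q=2m-1$. Let $f$ be the projection to $B$ followed by the section $B\to Q$ given by $\varepsilon$.

The vertical tangent bundle of $S(K_B\oplus\varepsilon)$ becomes $K_B\oplus\varepsilon$ after adding $\varepsilon$. Also $TB$ has a trivial line summand, because $\dim B$ is odd. Omitting pullbacks, we get
$$TP\cong TB\oplus\varepsilon^{q-8}\oplus K_B\oplus TF,\qquad f^*TQ\cong TB\oplus\varepsilon^{q-8}\oplus L_B.$$

Choose a section $\sigma$ of $\operatorname{Hom}(TF,L_0)$ over $S^1\times F$ that is transverse to zero. Its zero set $Z$ is a closed 1-manifold. Let $\phi$ be the identity on $TB\oplus\varepsilon^{q-8}$, zero on $K_B$, and $\sigma$ on $TF$. The singular set of $\phi$ is the preimage of $Z$, with kernel $K_B\oplus TF$ and cokernel $L_B$.

Over $Z$, the bundles $TF$ and $\varepsilon^{m-1}\otimes(\varepsilon\oplus L_0)$ are orientable and have equal rank, so they are isomorphic. Thus $TF|_Z$ has an $L_0$-valued fold form. Adding it to $h_B$ gives a Morin form. By Lemma 2.1, $f$ is homotopic to a Morin map.

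**There is no cusp map in this class.** Restrict (5) to a section $Y=B\times F\subset P$, which has dimension $2m+5$. On $Y$,
$$w(\xi)=\frac{1+l+e}{1+l}\,w(F)=(1+e+el)\,w(F).$$
Thus $w_2=e+w_2(F)$, $w_{2m+1}=el\,w_{2m-2}(F)$ and $w_{2m+5}=0$. The left side of (5) is $le^3w_{2m-2}(F)$, which is nonzero by (6).

We show that the right side vanishes for every $z\in H^{2m+1}(Y)$. The Wu classes of $Y$ are $v_1=l$ and $v_2=w_2(B)+w_2(F)$. Since $l^2=0$, we have $l\,Sq^2b=Sq^2(lb)=v_2\,lb$ for $b\in H^{2m+2}(Y)$. Therefore
$$Sq^1(Sq^2+w_2)Sq^1z=l\,(v_2+w_2)\,Sq^1z=u\,Sq^1z,\qquad u=l\,(w_2(B)+e).$$
The class $w_2(B)$ is pulled back from $\Delta\simeq\mathbb{CP}^2$, so $Sq^1w_2(B)=0$. Also $Sq^1e=le$. Hence $Sq^1u=0$, and
$$u\,Sq^1z=Sq^1(uz)=luz=0.$$
So (5) fails. This proves the negative part of Theorem A(3).

**Remark 4.1 (Euclidean targets).** In any of the orientable examples, choose $\nu$ with $TQ\oplus\nu\cong\varepsilon^n$, and put $P'=S(f^*\nu\oplus\varepsilon)\times S^1$. Then $TP'$ is the pullback of $TP\oplus f^*\nu\oplus\varepsilon$. Adding the identity of $f^*\nu\oplus\varepsilon$ to $\phi$ and applying Lemma 2.1 gives a Morin map $P'\to\mathbb R^{n+1}$. There is no cusp map $P'\to\mathbb R^{n+1}$, because the conclusion of Proposition 3.2 fails on a section $P\subset P'$.

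**Remark 4.2 (the error in [S1]).** Lemma 4.4 of [S1] asserts that $R$, there called $K_2$, is trivial for every Morin map. At cusp points $R$ is transverse to $C$ in $\Sigma$ and has a canonical orientation. The proof claims that the side of $C$ to which $R$ points changes at each swallowtail.

Consider the normal form $k^4+t_2k^2+t_1k+\sum\pm y_i^2$. Here $C$ is defined in $\Sigma$ by $g=12k^2+2t_2=0$. Up to a fixed sign, the canonical orientation of $R$ is $\operatorname{sgn}(k)\,\partial_k$, and
$$dg\big(\operatorname{sgn}(k)\,\partial_k\big)=24|k|.$$
So the orientation of $R$ flips at the swallowtail, but the side to which it points does not change. The parity argument in that proof therefore fails.

## 5. Eliminating swallowtails for $q\le3$

For $q\le2$, generic smooth maps are cusp maps. Let $q=3$, let $f$ be any map, and choose a generic $\phi$. Then $\Sigma$ is a closed surface.

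The tensor product formula
$$w_k(K\otimes L)=\sum_j\tbinom{2m-j}{k-j}w_j(K)\,l^{k-j} \tag{7}$$
gives $w_1(\kappa)=0$ and $w_2(\kappa)=l(w_1(K)+ml)$. In degrees one and two, (3) reads
$$w_1(\Sigma)=f^*w_1(Q)+l,\qquad w_2(\kappa)=l\,f^*w_1(Q).$$
On a surface $l^2=l\,w_1(\Sigma)$. It follows that $l(w_1(K)+ml)=0$.

Let $\pi$ be the double cover given by the unit vectors of $L$. By its Gysin sequence, $w_1(K)+ml=\tau w_1(\mu)$ for a line bundle $\mu$ on the cover. Put $E=\mu\oplus\varepsilon^{m-1}$ and $K'=\pi_*E$. Then $w_1(K')=w_1(K)$, so $K'\cong K$ after removing one point from each component of $\Sigma$.

For a unit vector $n\in L$, the formula $(u,v)\mapsto(|u|^2-|v|^2)\,n$ on $E_n\oplus E_{-n}$ does not depend on the choice of $n$. It defines a fold form on $K'$ that is constant in suitable local trivializations. By Lemmas 2.2 and 2.1, $f$ is homotopic to a cusp map. This completes Theorem A(1) and A(2).

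## 6. Eliminating swallowtails for $q=4,5$

Now let $m$ be odd, and let $P$ and $Q$ be orientable. Choose a generic $\phi$. One exists for every $f$ unless $(p,q)=(6,5)$, and in that case we take the differential of the given Morin map. On $\Sigma$ we have $w_1(K)=w_1(\Sigma)=l$.

The condition in Lemma 3.1(b) may fail on $\Sigma$. We shall therefore change the singular set by splicing in a model.

**Lemma 6.1.** *Let $X$ be a closed connected manifold of dimension $3$ or $4$, with bundles $K,L,\lambda$ such that $w_1(K)=w_1(X)=l$. There are a nonempty closed connected codimension-two submanifold $\Gamma$, dual to $\omega+x^2+xl$, and an isometry $\iota\colon K_\lambda\to K$ over $X\setminus\Gamma$ whose winding around a meridian generates $\pi_1SO(2m)$.*

*If $L$ and $\lambda$ are trivial on $\Gamma$, then $(K,L)$ carries a cusp form.*

*Proof.* Identify the determinants of $K_\lambda$ and $K$. The isometries compatible with this identification form a bundle with fibre $SO(2m)$. Let $o\in H^2(X;\pi_1SO(2m))$ be the primary obstruction to a section. Its mod 2 reduction is the class $\omega+x^2+xl$ of (4).

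For $m\ge3$ the coefficients are $\mathbb Z_2$. For $m=1$ they are the integers twisted by $l=w_1(X)$, so $o$ is dual to an ordinary integral homology class. In either case, represent the dual class by a nonempty connected embedded curve or surface $\Gamma$, oriented if $m=1$. Then $o$ is the image of a generator of $H^2(X,X\setminus\Gamma;\pi_1SO(2m))$.

The complement of $\Gamma$ has the homotopy type of a complex of dimension at most three, and $\pi_2SO(2m)=0$. So a section exists on the complement. Changing it by a class in $H^1(X\setminus\Gamma;\pi_1SO(2m))$, we can make its relative obstruction equal to the chosen generator. This gives $\iota$.

The last assertion is Lemma 2.2, applied to the split form on $K_\lambda$. ∎

**Standard charts.** Suppose $l|_\Gamma\neq0$. Choose a section $s$ of $L|_\Gamma$ vanishing transversally on a connected set $c$, which is a point or a circle. Assume that $L$ and $\lambda$ are trivial on $c$. Then $K$, $TX$ and $T\Gamma$ are orientable along $c$. We can choose a neighbourhood $c\times D^3$, with coordinates $(\zeta,t)\in D^3\subset\mathbb C\times\mathbb R$, and trivializations of $K,L,\lambda$ over it, such that:

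- $\Gamma$ is given by $\zeta=0$, and $s=t$;
- after a homotopy, $\iota$ is rotation of the first coordinate plane by $\arg\zeta$.

For the second point, homotopy classes of maps from a circle or torus to $SO(2m)$ are determined by their effect on $\pi_1$. A change of trivialization of $K$ removes the winding along $c$. Conjugating $\zeta$, if necessary, corrects the sign of the winding around the meridian.

**Lemma 6.2 (the model).** *There is a generic map $\psi\colon S^{d+4}\to\operatorname{Hom}(\mathbb R^{d+3},\mathbb R^3)$, of rank at least two, whose singular 3-manifold has these properties.*

*(a) Every component carries a cusp form.*

*(b) Some component $N$ has a line bundle $\lambda$ such that, on the circle $\Gamma_N$ given by Lemma 6.1, the bundle $\lambda$ is trivial and $L$ is nontrivial.*

*Proof.* Over $\mathbb{RP}^2$ write $\varepsilon^3=\gamma\oplus\gamma^\perp$. Let $U$ be the total space of $\operatorname{Hom}(\varepsilon^d\oplus\gamma,\gamma)\oplus\varepsilon$, which has dimension $d+4$. On $U$ define $\psi(\sigma,t)=\sigma\oplus\mathrm{id}_{\gamma^\perp}$. This map is generic, with singular set $\mathbb{RP}^2\times\mathbb R$ and cokernel $\gamma$.

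The bundle $TU$ is stably $(d+3)\gamma$. Since $4\mid d+3$, the open manifold $U$ is parallelizable. By Hirsch's theorem it immerses in $S^{d+4}$. Since $d+4\ge5$, we may assume that the immersion embeds a neighbourhood of $\mathbb{RP}^2$. Extend $\psi$ in general position from a smaller neighbourhood to the sphere. Rank at most one is avoided, because $d+4<2d+4$. On the component $N$ containing $\mathbb{RP}^2$ we have $l^2\ne0$.

On the whole singular set, $K-L$ is stably trivial. Thus $w_1(K)=l$ and $w_2(K)=0$, and $l$ is also the first Stiefel–Whitney class of the singular set. Hence $l^3=Sq^1(l^2)=0$, and so $l\omega=0$. Lemma 6.1 with trivial $\lambda$ now proves (a).

By Poincaré duality, choose $x\in H^1(N)$ with $xl^2\ne0$. Put $\theta=\omega+x^2+xl$. Then
$$l\theta=Sq^1(xl)=xl^2\ne0.$$
Replacing $x$ by $x+l$ does not change $\theta$, so we may also arrange $x\theta=0$. Since $\Gamma_N$ is dual to $\theta$, this proves (b). ∎

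**Lemma 6.3.** *If $q=5$, then $l^2\omega=0$ in $H^4(\Sigma)$.*

*Proof.* Since $m$ is odd and $w_1(K)=l$, formula (7) gives
$$w_1(\kappa)=w_2(\kappa)=w_3(\kappa)=0,\qquad w_4(\kappa)=l\,w_3(K)+\tbinom m2l^4.$$
We have $f^*v(Q)=1+f^*v_2(Q)$ and $v_4(\Sigma)=0$. So degree four of (3) gives $w_4(\kappa)=0$. Also, since $w_1(\Sigma)=l$,
$$0=Sq^1Sq^1w_2(K)=l\,Sq^1w_2(K)=l\,w_3(K)+l^2w_2(K).$$
Adding the two relations proves the lemma. ∎

*Proof of the affirmative part of Theorem A(3).* Let $X$ be a component of $\Sigma$, and apply Lemma 6.1 with trivial $\lambda$. If $l|_\Gamma=0$, then $X$ carries a cusp form and we leave it alone.

Otherwise choose $s$ and $c$ as above. If $q=4$, then $c$ is a point. If $q=5$, then $c$ is a circle, and Lemma 6.3 gives
$$l[c]=l^2[\Gamma]=l^2\omega[X]=0.$$
In both cases there is a standard chart $c\times D^3\subset X$. Choose also a standard chart $D^3\subset N$ for the data of Lemma 6.2(b), with section $s_N$ of $L|_{\Gamma_N}$.

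Near $c$ in $P$, split off the invertible block of $\phi$. This writes $\phi$ as
$$\sigma\oplus\mathrm{id}\colon K\oplus I\to L\oplus I.$$
The bundle $I$ is orientable near $c$, hence trivial. By genericity, the $2m$ components of $\sigma$ are normal coordinates to $\Sigma$. After shrinking the chart, we obtain a neighbourhood $c\times D$ in $P$, where $D\subset\mathbb R^3\times\operatorname{Hom}(\mathbb R^{2m},\mathbb R)$ is a ball, on which $\phi(y,\sigma)=\sigma\oplus\mathrm{id}$. The map $\psi\oplus\mathrm{id}_{\mathbb R^{q-3}}$ has the same description on a ball $D\subset S^{d+4}$ extending the chart in $N$.

Remove $c\times\operatorname{int}D$ from $P$ and glue in $c\times(S^{d+4}\setminus\operatorname{int}D)$. Glue the bundles and homomorphisms by the chosen trivializations. The complement of $\operatorname{int}D$ in the sphere is a standard ball. The boundary trivializations extend over it, because they differ from the global trivializations by maps defined on all of $D$. So the manifold and its two bundles are again $P$, $TP$ and $f^*TQ$. Only $\phi$ has changed.

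In the new singular set, $X$ is replaced by
$$X'=(X\setminus c\times \operatorname{int}D^3)\ \cup\ c\times(N\setminus \operatorname{int}D^3),$$
together with the products of $c$ with the other singular components of $\psi$. These products carry cusp forms by Lemma 6.2(a).

Because the charts are standard, the remaining data also glue. We obtain a line bundle $\lambda'$ on $X'$, a closed codimension-two submanifold $\Gamma'$ made from $\Gamma$ and $c\times\Gamma_N$, and an isomorphism $K_{\lambda'}\cong K$ off $\Gamma'$.

The sections $s$ and $s_N$ glue, and their zeros have been removed. Hence $L$ is trivial on $\Gamma'$. The bundle $\lambda'$ is trivial on $\Gamma'$ because $\lambda$ is trivial on $\Gamma_N$. By Lemma 2.2, $X'$ carries a cusp form.

Do this for every component of the original $\Sigma$, and apply Lemma 2.1. This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

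We may assume $q\ge2$. The inequality $p\ge3q-3$ says exactly that $\dim\Sigma=q-1\le m$.

Let $h$ be the Hessian of a cusp map. At a nondegenerate point, call the smaller of its two inertia indices the *reduced index*. Each component of $C$ is a hypersurface in $\Sigma$, and the reduced indices on its two sides are consecutive. Let $j$ be the least reduced index that occurs. If $j=m$, then $h$ is a fold form.

Suppose $j<m$. The closure $A$ of the set of reduced index $j$ is a compact codimension-zero submanifold with $\partial A\subset C$. Enlarge it by a thin outer collar to $A'$. Orient $L$ over $A'$ so that $h$ has exactly $j$ negative eigenvalues on $A$. The eigenspaces of the $j$ lowest eigenvalues form a bundle $E$ over $A'$.

On the outer collar there is one more negative eigenvalue. Its eigenline extends $R$, so it has a unit section $n$. Since
$$\operatorname{rank}E^\perp=2m-j>m\ge\dim A',$$
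the section $n$ extends from a neighbourhood of $\partial A'$ to a unit section of $E^\perp$ over $A'$.

Let $h'$ be minus the squared norm on $E\oplus\mathbb Rn$ and the squared norm on its orthogonal complement. Near $\partial A'$, the forms $h$ and $h'$ have the same positive and negative eigenbundles. Linear interpolation between them is therefore nondegenerate. We obtain a form that equals $h$ outside $A'$ and is nondegenerate of reduced index $j+1$ on $A'$.

Repeating this step gives a fold form, and Lemma 2.1 gives a fold map. The three listed cases follow by combining this with Theorem A. ∎

## 8. Proof of Theorem C

Assume $q\ge3$. Since $\chi(P)$ is odd, $p$ is even and $d$ is odd. An almost parallelizable manifold of odd dimension has trivial Stiefel–Whitney classes. Hence $w_p(\xi)=w_p(P)\ne0$, and (2) gives $l^{q-1}[\Sigma]=1$.

By (1), $L$ has a transverse section whose zero set $W^{q-2}$ lies in $\Sigma_0$. Then $l^{q-2}[W]=1$. Over $\Sigma_0$ the Hessian gives $K\cong K\otimes L$, so $\kappa=0$ there. Therefore $TW\oplus2L$ is stably isomorphic to $f^*TQ|_W$. This bundle is trivial, since $f|_W$ misses a point of $Q$.

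Classify $L$ by a map $W\to\mathbb{RP}^{q-2}$. The Pontryagin–Thom construction gives a stable map
$$S^q\longrightarrow \operatorname{Th}(2\gamma\to\mathbb{RP}^{q-2})=\mathbb{RP}^q/\mathbb{RP}^1$$
of odd degree on the top cell. The covering $S^q\to\mathbb{RP}^q$ gives a map of degree two. An integer combination of the two has degree one, so $\mathbb{RP}^q/\mathbb{RP}^1$ is stably reducible.

By Atiyah [At] and Adams [Ad], $\mathbb{RP}^{n-1}/\mathbb{RP}^{n-k-1}$ is stably reducible only if $k\le\rho(n)$, where $\rho$ is the Radon–Hurwitz function. Thus $q-1\le\rho(q+1)$. For odd $q\ge3$ this forces $q=3$ or $q=7$. ∎
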